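# Quantum contributions and the length minimizing property of Hofer's geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh proved that, on a weakly exact symplectic manifold, a quasi-autonomous Hamiltonian path with no large closed orbits and with extrema that are not over-twisted minimizes Hofer's length in its homotopy class. He left open the case with quantum contributions. We extend the theorem to closed symplectic manifolds, for paths no longer than the least positive area of a sphere. Under an index condition only spheres with $1\le c_1\le n$ count, so that on many manifolds no bound is needed. We then show that the bounds are sharp. The unrestricted statement fails on $S^2\times S^2$, and it fails for arbitrarily short paths on every irrational manifold of dimension at least four.

**Contents**

§1. Introduction
§2. Indices and the action spectrum
§3. Filtered Floer homology
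§4. Non-pushing down lemma and minimality
§5. Perturbation of a circle action
§6. Transport of fixed points along a sphere

## §1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. A Hamiltonian $H:[0,1]\times M\to\mathbb R$ generates a path $\phi_H^t$ through the equation $\omega(X_H,\cdot)=dH_t$. Hofer [H] measures this path by
$$\|H\|=\int_0^1(\max H_t-\min H_t)\,dt. \tag{1.1}$$
We write $F\sim G$ when two paths are homotopic with fixed ends. We call $G$ *length minimizing in its homotopy class* if $\|G\|\le\|F\|$ for all $F\sim G$. Minimizing paths have the following form [BP], [LM], and the problem is to tell from the dynamics which paths of this form minimize.

**Definition 1.1.** $G$ is *quasi-autonomous* if there are points $P,Q$ with $G_t(P)=\max G_t$ and $G_t(Q)=\min G_t$ for all $t$. They are called a *fixed maximum* and a *fixed minimum*.

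**Definition 1.2.** A *periodic orbit of period $T$* is a trajectory $z:[0,T]\to M$ with $z(T)=z(0)$.

1. A constant orbit is *over-twisted* if its linearized flow has a non-constant periodic orbit of period less than one.
2. A contractible orbit is *confined* if it bounds a disc $w$ with
$$\int_0^T\min G_t\,dt\ \le\ \int_0^TG_t(z(t))\,dt+\int w^*\omega\ \le\ \int_0^T\max G_t\,dt .$$
3. It is *strongly confined* if $w$ can be chosen so that, in addition, its degrees (see §2) lie in $[0,2n]$.

Constant orbits are confined. By Lemma 2.1, those of period less than one are strongly confined unless they are over-twisted. Confined orbits may be large and degenerate.

Theorem I of [Oh1] concerns a quasi-autonomous $G$ whose contractible orbits of period less than one are constant or sufficiently small, and which has fixed extrema that are not over-twisted. It gives minimality when $\omega|_{\pi_2(M)}=0$ or when $G$ is autonomous, and the general case is left there as a question. The autonomous case was also treated in [En], [MS], [Oh2] and was completed by Schlenk [Sch]; see also [U].

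For time-dependent paths, Kerman and Lalonde [KL] allowed large orbits on symplectically aspherical manifolds. Kerman [K] proved minimality for nondegenerate paths shorter than the constant $\lambda_\omega$ below, provided they have fewer than $\dim H_*(M;\mathbb Q)+2$ contractible one-periodic orbits. Statements for monotone manifolds are discussed in Remark 1.4.

With $A$ running over $\pi_2(M)$ and $\inf\emptyset=\infty$, put
$$\lambda_\omega=\inf\{\omega(A)\mid\omega(A)>0\},\qquad \lambda^*_\omega=\inf\{\omega(A)\mid \omega(A)>0,\ 1\le c_1(A)\le n\}. \tag{1.2}$$
Our main result is the following.

**Theorem I.** *Let $G$ be a quasi-autonomous Hamiltonian on $(M,\omega)$ such that*

*(i) its contractible periodic orbits of period less than one are confined;*

*(ii) some fixed maximum and some fixed minimum are not over-twisted.*

*Then $G$ is length minimizing in its homotopy class in each of the following cases:*

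1. *$\|G\|\le\lambda_\omega$;*
2. *$\|G\|\le\lambda_\omega^*$ and the orbits in (i) are strongly confined.*

*If $\|G\|\le\lambda_\omega/2$, then $G$ is length minimizing among all paths with the same ends.*

The weakly exact case is $\lambda_\omega=\infty$. The small orbits allowed in [Oh1] are covered by Remark 4.2. We have $\lambda_\omega^*=\infty$ when $c_1|_{\pi_2(M)}=0$, when $M$ is negatively monotone, and when the minimal Chern number exceeds $n$, as for $\mathbb{CP}^n$. On these manifolds case (2) needs no bound on the length.

The bound $\lambda_\omega/2$ is sharp, as rotations of $S^2$ show. The next two theorems show that the other bounds are sharp too, and answer the question of [Oh1] in the negative.

**Theorem II.** *Let $M=\mathbb{CP}^m\times X$, where $m\ge1$, lines have area $a$, and $X$ is any closed symplectic manifold of positive dimension. For every $\eta>0$ there are a quasi-autonomous $G$ with $\|G\|<a+\eta$ and a finite set $C\subset M$ such that:*

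1. *for all $0\le s<t\le1$, the fixed points of $\phi_G^t(\phi_G^s)^{-1}$ are exactly the points of $C$, and they are nondegenerate;*
2. *$G$ is not length minimizing in its homotopy class.*

Here all periodic orbits are constant and none is over-twisted. If $X$ is a torus, then $\lambda_\omega=\lambda_\omega^*=a$, and the minimal Chern number $m+1$ takes every value from $2$ to $n$.

Call a Morse function *slow* if its flow has no non-constant periodic orbit of period at most one.

**Theorem III.** *Let $\dim M\ge4$ and $A\in\pi_2(M)$. Suppose that $0<\omega(A)<\max H_0-\min H_0$ for some slow Morse function $H_0$. For every $\eta>0$ there is a quasi-autonomous $G$ with $\|G\|<\omega(A)+\eta$ which satisfies (ii), has only constant periodic orbits, and is not length minimizing in its homotopy class.*

Such an $H_0$ exists whenever $\omega(A)$ is less than the Gromov width: take it radial with slope just below one on a large Darboux ball, and with very small slope elsewhere.

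Let $L(M,\omega)$ be the infimum of the lengths of the quasi-autonomous paths which satisfy (ii), have only constant contractible orbits of period less than one, and do not minimize in their homotopy class. Theorems I and III give the following.

**Corollary 1.3.** *Let $\dim M\ge4$. Then $L(M,\omega)\ge\lambda_\omega$, with equality if $\lambda_\omega$ is less than the oscillation of some slow Morse function. In particular, $L(M,\omega)>0$ if and only if $\omega(\pi_2(M))$ is discrete.*

We do not determine $L$ on the remaining manifolds.

**Remark 1.4.** Theorem A of the preprint [Oh4] asserts minimality on all monotone manifolds, under hypotheses that are met by the examples of Theorem II on monotone $S^2\times S^2$. It therefore cannot hold as stated. The classes excluded there have $\omega(A)>0$ and $-n\le c_1(A)<0$. The idea of excluding spheres by an index count comes from that paper, but in §2 it leads to the opposite sign of $c_1$. A criterion for paths without index jump appears in [La]. We have not compared its hypotheses with our examples in detail, but Theorem II shows that absence of bifurcations alone does not suffice.

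The proof of Theorem I follows the scheme of [Po], [Sc], [Oh1], [Oh2]: the fundamental Floer class cannot be pushed below the action of the fixed maximum. The comparison with a smaller Hamiltonian is taken from [KL], and the use of discreteness for loops is close to [Se]. We add an injectivity criterion which tolerates degenerate orbits and can be continued along the path.

The proofs of Theorems II and III use no Floer theory. In both, the action of a fixed point with a sphere attached crosses the action of the maximum, and no new orbit appears. A shorter path is then obtained by conjugating a loop, in the spirit of the shortening arguments of [LM]. The function in Lemma 5.1 is modelled on the familiar two-level band crossing. Section 6 combines two classical devices, a plug that stops a flow and a finger move.

## §2. Indices and the action spectrum

For a contractible one-periodic orbit $z$ of $H$ with a bounding disc $w$, put
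$$\mathcal A_H([z,w])=\int_0^1H_t(z(t))\,dt+\int w^*\omega. \tag{2.1}$$
This is the negative of the functional in [Oh1], so the fundamental class goes with maxima of $H$. We do not normalize Hamiltonians.

The *degree* is the Conley–Zehnder index, normalized to equal the Morse index for $C^2$-small Morse functions. Attaching a sphere $A$ to $w$ adds $\omega(A)$ to the action and $2c_1(A)$ to the degree. For example, after $S^2$ has been rotated by slightly more than a full turn, the minimum has degree $-2$. It carries the fundamental class after the recapping that raises its action by $\omega(S^2)$.

For a degenerate orbit, its *degrees* are the integers in $[\mu_-,\mu_+]$, where $\mu_\pm$ are the extreme degrees of small nondegenerate perturbations of the linearized flow $\Phi$. We use three standard facts [Lo]:

- $\mu_+-\mu_-=\dim\ker(\Phi(1)-\mathrm{id})$.
- The interval of any nearby path is contained in that of $\Phi$.
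- For a flow generated by negative definite quadratic forms, the degree starts at $2n$ and increases at each time when $1$ is an eigenvalue.

Let $\operatorname{Spec}H$ be the set of actions, and $\operatorname{Spec}_kH$ the set of actions of those $[z,w]$ having $k$ among their degrees. The Hamiltonian $H^T_t=TH_{Tt}$ generates the part of the path over $[0,T]$, and $\overline H$ generates $(\phi_H^t)^{-1}$. Passing to $\overline H$ exchanges fixed maxima and minima, negates actions, and replaces a degree $k$ by $2n-k$. So it preserves the hypotheses of Theorem I.

**Lemma 2.1.** *If a linear Hamiltonian flow $\Phi$ has no non-constant periodic orbit of period at most one, then $0\le\mu_-\le\mu_+\le2n$.*

*Proof.* By assumption, $\ker(\Phi(T)-\mathrm{id})=\bigcap_{t<T}\ker(\Phi(t)-\mathrm{id})$ for $T>0$. Its dimension is therefore a non-increasing, left continuous step function of $T$. Let $I_T$ be the interval of degrees at time $T$. For $T'$ near $T$ we have $I_{T'}\subset I_T$. Equality holds if $T'<T$, because the lengths agree. Hence $I_1\subset I_0=[0,2n]$. ∎

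**Lemma 2.2.** *Let $\max H_t=0$ for all $t$, and let all contractible orbits of period at most one be confined.*

1. *If $\|H\|<\lambda_\omega$, then $(0,\lambda_\omega-\|H\|)$ misses $\operatorname{Spec}H^T$ for every $T\in[0,1]$.*
2. *If the orbits are strongly confined and $\|H\|<\lambda_\omega^*<\infty$, then $(0,\lambda_\omega^*-\|H\|)$ misses $\operatorname{Spec}_{2n}H^T\cup\operatorname{Spec}_{2n+1}H^T$ for every $T\in[0,1]$.*
3. *If the orbits are strongly confined and $\lambda_\omega^*=\infty$, then $(0,\infty)$ misses $\operatorname{Spec}_{2n+1}H$.*

*Proof.* Every capped orbit is obtained by attaching some sphere $A$ to a disc as in Definition 1.2. Its action lies in $[\omega(A)-\|H\|,\omega(A)]$, so a positive action forces $\omega(A)>0$. This proves (1).

For strongly confined orbits, degree $2n+1$ forces $1\le c_1(A)\le n$, which proves (3). Degree $2n$ forces $0\le c_1(A)\le n$. For (2) it remains to see that $c_1(A)=0$ and $\omega(A)>0$ imply $\omega(A)\ge\lambda_\omega^*$. Since $\lambda_\omega^*<\infty$, there is a class $B$ with $1\le c_1(B)\le n$. For a suitable integer $k$ we have $0<\omega(B+kA)\le\omega(A)$, while $c_1(B+kA)=c_1(B)$. ∎

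## §3. Filtered Floer homology

We use Floer homology with rational coefficients on general closed symplectic manifolds, as in [Oh3], [FOOO]. A fixed reparametrization of time makes all Hamiltonians one-periodic, without changing lengths, actions or degrees.

For nondegenerate $H$, let $V^a(H)$ be the homology in degree $2n$ of the subcomplex of action less than $a$. For general $H$, take the direct limit over nondegenerate $H'>H$. The group $V^\infty(H)$ is the quantum homology $QH_{2n}(M)$. We need the following known facts.

**(F1)** There are continuation maps $V^a(H)\to V^b(K)$ for $b\ge a+\int_0^1\max(K_t-H_t)\,dt$. They are compatible with composition, with inclusions of subcomplexes and with the maps to $QH_{2n}(M)$. The group $V^a(0)$ injects into $QH_{2n}(M)$. For $a>0$ it contains $[M]$, represented by the fundamental cycle of a small Morse function.

**(F2)** If an open interval containing $a<b$ misses $\operatorname{Spec}_{2n+1}H$, then $V^a(H)\to V^b(H)$ is injective. We allow $b=\infty$ if the interval is unbounded. If the interval also misses $\operatorname{Spec}_{2n}H$, the map is bijective. This follows from the long exact sequence for nondegenerate $H'$ that are $C^2$-close to $H$. Indeed, every capped orbit of $H'$ has nearly the action, and one of the degrees, of a capped orbit of $H$.

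**(F3)** Let $c(H)$ be the infimum of those $a$ for which $[M]$ comes from $V^a(H)$. Then $c(H)\le\int_0^1\max H_t\,dt$, and $c(H)\in\operatorname{Spec}H$ if $\omega(\pi_2(M))$ is discrete. The number $\gamma(H)=c(H)+c(\overline H)$ depends only on the homotopy class of the path. It is subadditive under composition, invariant under inversion, and satisfies $0\le\gamma(H)\le\|H\|$.

**(F4)** ([KL, Proposition 5.2], [Oh2, Proposition 4.2].) Let $K\le0$ be nondegenerate. Suppose that for every $t$ the point $P$ is the only zero of $K_t$ and is a nondegenerate maximum. Suppose also that the linearized flow at $P$ has no nonzero periodic orbit of period at most one. Then for $a>0$ the image of $[M]$ under $V^a(0)\to V^a(K)$ is represented by a cycle $P+\beta$, where $P$ has the constant disc and all terms of $\beta$ have negative action.

**Lemma 3.1.** *Suppose that an open interval $\mathcal I$ misses $\operatorname{Spec}_{2n}H^T\cup\operatorname{Spec}_{2n+1}H^T$ for every $T\in[0,1]$. Then $V^a(H)\to QH_{2n}(M)$ is injective for $a\in\mathcal I$.*

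*Proof.* By (F2), the truth of the assertion for $H^T$ does not depend on $a\in\mathcal I$. By (F1) it is true for $T=0$. Fix $a$ and $e>0$ with $a,a+2e\in\mathcal I$. Suppose the assertion holds for $H^T$, and let $|H^{T'}-H^T|\le e$. Consider
$$V^a(H^{T'})\to V^{a+e}(H^T)\to V^{a+2e}(H^{T'}).$$
A class that vanishes in $QH_{2n}(M)$ vanishes in the middle group. The composite is injective by (F2), so the class is zero. Finitely many such steps reach $T=1$. ∎

## §4. Non-pushing down lemma and minimality

**Proposition 4.1 (Non-pushing down lemma).** *Let $H\le0$ and $H_t(P)=0$ for all $t$. Suppose that the linearized flow at $P$ has no non-constant periodic orbit of period at most one. There is $\hbar>0$ with the following property: if $V^a(H)\to QH_{2n}(M)$ is injective for some $a\in(0,\hbar)$, then $c(H)=0$.*

*Proof.* Let $k\ge0$ be a Morse function vanishing only at $P$. By Lemma 2.1 and semicontinuity, the linearized flow of $H-\epsilon k$ at $P$ has $\mu_+\le2n$ for small $\epsilon>0$. This flow is generated by negative definite forms, so $1$ is not an eigenvalue at any time in $(0,1]$. Perturbing downwards away from $P$, we obtain $K\le H-\epsilon k$ as in (F4). By Gromov–Floer compactness, the differential of $K$ lowers the action by at least some $\hbar>0$.

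We have $c(H)\le0$ by (F3). Suppose that $c(H)<0$, so that $[M]$ comes from $V^0(H)$. By injectivity, the image of $[M]\in V^a(0)$ in $V^a(H)$ then comes from $V^0(H)$. Mapping on to $K$ and using (F4), we get
$$P+\beta=\beta'+\partial\beta'',$$
where $\beta$ and $\beta'$ have negative action and $\beta''$ has action less than $a<\hbar$. Every term on the right has negative action, while $P$ has action zero. This is a contradiction. ∎

*Proof of Theorem I.* We may assume $\|G\|>0$. Take $T<1$ such that $\|G^T\|$ is strictly less than the relevant bound, and put $H_t=G^T_t-\max G^T_t$. Then $V^a(H)\to QH_{2n}(M)$ is injective for all small $a>0$. This follows from Lemmas 2.2 and 3.1, or from Lemma 2.2(3) and (F2) when $\lambda_\omega^*=\infty$.

Proposition 4.1 gives $c(H)=0$, that is, $c(G^T)=\int_0^1\max G^T_t\,dt$. The same argument applies to the inverse path, so $\gamma(G^T)=\|G^T\|$. By (F3),
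$$\gamma(G)\ge\|G^T\|-(\|G\|-\|G^T\|).$$
We can take $\|G^T\|$ arbitrarily close to $\|G\|$, hence $\gamma(G)=\|G\|$. For $F\sim G$ we conclude that $\|F\|\ge\gamma(F)=\gamma(G)=\|G\|$.

Now let $\|G\|\le\lambda_\omega/2$ and $\phi_F^1=\phi_G^1$. Let $\Theta$ generate the loop $(\phi_G^t)^{-1}\phi_F^t$. Since $M$ is connected, $\operatorname{Spec}\Theta$ is a single coset of the discrete group $\omega(\pi_2(M))$, and $\operatorname{Spec}\overline\Theta$ is its negative. By (F3), either $\gamma(\Theta)=0$ or $\gamma(\Theta)\ge\lambda_\omega\ge2\|G\|$. In both cases
$$\|F\|\ge\gamma(F)\ge|\gamma(G)-\gamma(\Theta)|\ge\|G\|. \qquad ∎$$

**Remark 4.2.** Suppose that the bound on $\|G\|$ is strict and that the hypotheses also hold for period one. Then the conclusion persists for every $G'$ that is $C^2$-close to $G$ and has the same fixed extrema $P,Q$. Indeed, $H'=G'-\max G'_t$ still satisfies $K\le H'\le0$, which is all that the proof of Proposition 4.1 uses. The gaps of Lemma 2.2 shrink only slightly. This is the sense in which [Oh1, Remark 7.3] allows small non-constant orbits.

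## §5. Perturbation of a circle action

We prove Theorem II. On $M=\mathbb{CP}^m\times X$, the function $h=a|w_0|^2/|w|^2$ generates a circle action $R_t$ of period one. Its fixed set $Z$ is the union of
$$Z_+=\{[1:0:\dots:0]\}\times X\qquad\text{and}\qquad Z_-=\{w_0=0\}\times X,$$
and the action is free elsewhere. Near each point of $Z$ there are Darboux coordinates $(\xi,y)$ with $h=\text{const}\pm\pi|y|^2$. We call these *adapted*.

Choose a smooth map $u:X\to\mathbb C$ which has a zero and is a submersion at every point of $\{|u|\le1\}$. To obtain one, take a smooth map with a regular value in its image, then translate and rescale. The graphs
$$Y_\delta=\{([\delta u(x):1:0:\dots:0],x)\mid x\in X\}$$
are symplectic for small $\delta\ge0$, and a unitary rotation takes $Z_+$ to $Y_0$. An isotopy of closed symplectic submanifolds extends to an ambient symplectic isotopy [A, Proposition 4]. So we may fix $\delta>0$ and a symplectic isotopy $\psi_s$ with $\psi_0=\mathrm{id}$ and $\psi_1(Z_+)=Y:=Y_\delta$.

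**Lemma 5.1.** *There is a smooth function $g$ which equals $-1$ on $Y$ and at some point of $Z_-$, equals $1$ at some point of $Z_+$, and has the following properties on $\{|g|\le e\}$ for some $e\in(0,1)$:*

*(a) off $Z$, we have $dg\ne\ell\,dh$ for every $\ell\ge0$;*

*(b) on $Z$, we have $d(g|_Z)\ne0$.*

*Proof.* The map that multiplies $w_0$ by $\delta$ fixes $Z$ and takes $Y_1$ to $Y_\delta$. It changes $h$ by composition with a function of positive derivative. So it is enough to construct $g$ for $Y_1$. Let $\nu=(u,1,0,\dots,0)/\sqrt{1+|u|^2}$ and
$$g=1-2\,|\langle w,\nu\rangle|^2/|w|^2 .$$
The three prescribed values are immediate, using a zero of $u$. We first check (a) and (b) on $\{g=0\}$.

On $Z_+$ we have $g=(1-|u|^2)/(1+|u|^2)$, whose zeros are regular. On $Z_-$, a zero of $g$ that is critical in $w$ has $w=[0:1:0:\dots:0]$. Then $|u|=1$, so the point is not critical in $x$. This gives (b).

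Suppose that $g=0$ and $dg=\ell\,dh$ at a point off $Z$, with $\ell\ge0$. Then $w$ is an eigenvector of $2\nu\nu^*+\ell a\,e_0e_0^*$, where $e_0=(1,0,\dots,0)$, and its eigenvalue is at least one. Hence $w=[\zeta:1:0:\dots:0]$ with $\zeta\ne0$. On the set of such points, $g$ is a positive function times
$$\Gamma=(|\zeta|^2-1)(1-|u|^2)-4\operatorname{Re}(\bar u\zeta).$$

If $|u|>1$, then at a zero of $\Gamma$
$$\frac{d}{dr}\Big|_{r=1}\Gamma(r\zeta,u)=(|\zeta|^2+1)(1-|u|^2)<0 .$$
Since $h$ increases with $|\zeta|$, this is a contradiction.

If $|u|\le1$, then $u$ is a submersion and $h$ does not depend on $x$. So $\partial\Gamma/\partial\bar u=0$, that is, $2\zeta=(1-|\zeta|^2)u$. Substituting gives $0=\Gamma=(|\zeta|^2-1)(1+|u|^2)$. Thus $|\zeta|=1$ and then $\zeta=0$, again a contradiction.

Consequently, near each point of $\{g=0\}$ there is a vector field $V$ with $Vg>0$ and $Vh\le0$. Off $Z$ this follows from (a). On $Z$, by (b), we can take a constant field in the $\xi$-directions of an adapted chart. The existence of $V$ implies (a) nearby, and (b) is an open condition. Compactness gives $e$. ∎

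**Lemma 5.2.** *There is a smooth function $f$ such that:*

1. *$f|_Z$ is a Morse function, with critical set $C$;*
2. *near each point of $C$, in an adapted chart, $f=f_0(\xi)-bh$ with $b>0$;*
3. *off $Z$, we have $df\ne\ell\,dh$ for every $\ell\ge0$;*
4. *$\max_Yf-\min_Mf<\max_{Z_+}f-\min_{Z_-}f$.*

*Proof.* By (b), there is a function $k$ that equals $g$ near $\{|g|\le e\}$, is Morse on $Z$, and depends only on $\xi$ in an adapted chart around each critical point of $k|_Z$.

There is $N>0$ such that $dk\ne\ell\,dh$ off $Z$ for all $\ell\ge N$. Near the critical points of $k|_Z$ this holds because $k$ depends only on $\xi$. Near the other points of $Z$ it holds because $\partial_\xi k\neq0$. Elsewhere $|dh|$ is bounded below.

Let $\chi$ be non-decreasing, equal to $0$ on $(-\infty,-e]$ and to $1$ on $[e,\infty)$. For $\beta>0$ put
$$f=\chi(g)+\beta(k-Nh).$$
On $\{|g|\le e\}$ we have $df=(\chi'(g)+\beta)\,dg-\beta N\,dh$. Elsewhere $df=\beta(dk-N\,dh)$. This gives (1), (2) and (3). As $\beta\to0$, the left side of (4) tends to $0$ and the right side tends to $1$. ∎

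*Proof of Theorem II.* For small $\epsilon>0$ consider
$$\phi_G^t=R_t\circ\phi_f^{\epsilon t},\qquad G_t=(h+\epsilon f)\circ R_{-t}. \tag{5.1}$$
By (1) and (2), the critical set of $h+\epsilon f$ is $C$, and $R_t$ fixes $C$. So $G$ is quasi-autonomous, and
$$\|G\|=a+\epsilon\Big(\max_{Z_+}f-\min_{Z_-}f\Big). \tag{5.2}$$

*Periodic orbits.* The map $\phi_G^t(\phi_G^s)^{-1}$ is conjugate by $R_s$ to $R_\tau\phi_f^{\epsilon\tau}$, where $\tau=t-s\in(0,1]$. Suppose that along a sequence $\epsilon_i\to0$ these maps have fixed points $p_i\notin C$, with parameters $\tau_i$. We may assume $p_i\to p$.

If $p\in C$, the map splits in the adapted chart. It multiplies $y$ by $e^{\pm2\pi i\tau(1-\epsilon b)}\ne1$, and it moves $\xi$ by the flow of the Morse function $f_0$ for a short positive time. So $p$ is the only fixed point in a neighbourhood independent of $\epsilon$ and $\tau$, a contradiction. The splitting also shows that $p$ is nondegenerate.

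If $p\in Z\setminus C$, some coordinate $\xi_j$ is strictly monotone along $X_f$ near $p$. Since $\xi_j$ is invariant under $R$, there are no fixed points near $p$.

If $p\notin Z$, the action is free at $p$, so we may assume that $\tau_i\to0$ or $\tau_i\to1$. In a chart, the equation $\phi_f^{\epsilon_i\tau_i}(p_i)=R_{-\tau_i}(p_i)$ reads, respectively,
$$\epsilon_i\tau_i\,(X_f(p)+o(1))=-\tau_i\,(X_h(p)+o(1))\quad\text{or}\quad\epsilon_i\tau_i\,(X_f(p)+o(1))=(1-\tau_i)(X_h(p)+o(1)).$$
The first contradicts $X_h(p)\ne0$. The second gives $df=\ell\,dh$ at $p$ with $\ell\ge0$, contradicting (3).

*A shorter path.* Since $R_1=\mathrm{id}$, the paths $\psi_sR_t\psi_s^{-1}\phi_f^{\epsilon t}$ form a homotopy with fixed ends, starting from (5.1). At $s=1$ the Hamiltonian is $(h\circ\psi_1^{-1}+\epsilon f)\circ\psi_1R_{-t}\psi_1^{-1}$. The function $h\circ\psi_1^{-1}$ attains its maximum exactly on $Y$. So this path has length at most
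$$a+\epsilon\Big(\max_Yf-\min_Mf\Big)+o(\epsilon).$$
By (4), this is less than (5.2) for small $\epsilon$. ∎

## §6. Transport of fixed points along a sphere

We prove Theorem III. We start from a slow function whose flow makes almost a full turn near its maximum. We create a short segment of fixed points at a low level, carry it into the region near the maximum, and split it there. The class $A$ makes the transport cheap.

Three small constants are chosen in the order $\epsilon,\tau,\delta$. Constants in $O(\delta)$ may depend on $\epsilon$ and $\tau$. Constants in $O(\epsilon)$ depend on none of the three.

*Step I: the autonomous Hamiltonian*

Scale $H_0$ so that its oscillation lies between $\omega(A)$ and $\omega(A)+\eta/2$. Modify it near its extreme levels so that it has a unique maximum $P$ and a unique minimum $Q$. We can arrange that near these points it is $\text{const}\mp\pi|z|^2$ in Darboux coordinates.

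Now compose with an increasing function of slope at most one. Periods of non-constant orbits are bounded below [Y], so a small slope on the modified regions restores slowness. Close to $P$ the slope can be raised again to $1-\epsilon$. We obtain a slow Morse function $H$ with
$$H(P)=0,\qquad\omega(A)<-H(Q)<\omega(A)+\eta/2,$$
and with the following two normal forms:

- $H=-(1-\epsilon)\rho$ on a Darboux ball $D=\{\rho\le r\}$ around $P$, where $\rho=\pi|z|^2$ and $r<\omega(A)/2$;
- $H=H(Q)+\kappa\pi|z|^2<-\omega(A)$ on a Darboux ball $B$ around $Q$, where $0<\kappa<1$.

The balls and $\kappa$ do not depend on $\epsilon$. Put $\phi=\phi_H^1$ and $D_0=\{\rho\le r/8\}$. On $D$, the map $\phi$ is also the time-one map of $\epsilon\rho$.

*Step II: the local model*

Use coordinates $(q,p,\zeta)\in\mathbb R^2\times\mathbb C^{n-1}$. The flow $\sigma^t$ of $p$ is translation in $q$. Write $\sigma=\sigma^1$ and $I=[0,1]\times\{0\}\times\{0\}$. The map
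$$j(q,p,\zeta)=e^{-2\pi iq}\Big(\sqrt{(r/2+p)/\pi-|\zeta|^2},\ \zeta\Big)$$
is symplectic and satisfies $\rho\circ j=p+r/2$. It embeds the box $\{|q|<\frac14,\ |p|<\frac r4,\ \pi|\zeta|^2<\frac r8\}$ into $D\setminus D_0$.

Fix $J=[p_1,p_2]\subset(-r/4,0)$. For $s\in[0,1]$ define functions with compact support in the box by
$$b_s=\chi(q^2+|\zeta|^2)\,\big(w(p)+s\,w_*(p)\big),$$
where $\chi,w,w_*\ge0$ are chosen as follows:

- $\chi(0)=1$, and $\chi'<0$ wherever $\chi>0$;
- $pw'(p)\le0$, and $w'\le1$ with equality exactly on $J$;
- $w_*'>0$ on $(p_1,p_2)$, $w_*'\le0$ elsewhere, and $w_*(p_2)>r$.

We also regard $b_s$ as a function on $D$ by means of $j$.

At a critical point of $p-b_s$ we have $\chi\cdot(w'+sw_*')=1$. Then $\chi>0$ and $w+sw_*>0$, which forces $q=0$ and $\zeta=0$. So the critical points of $\rho-b_s$ are $P$ and the points $j(0,p,0)$, with $p\in J$ if $s=0$ and $p\in\partial J$ if $s>0$. Moreover,
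$$\rho-b_1<0\quad\text{at }x:=j(0,p_2,0). \tag{6.1}$$

Put $\iota_1(q,p,\zeta)=j(\epsilon q,p/\epsilon,\zeta)$, so that $\epsilon\rho\circ\iota_1=p+\text{const}$. Let
$$v(q,p,\zeta)=\epsilon\, b_0(\epsilon q,p/\epsilon,\zeta),\qquad v_\delta(\xi)=\delta\,v(\xi/\delta)\quad(0<\delta\le1).$$
Since $v\ge0$ is non-increasing along rays, $0\le\partial_\delta v_\delta\le O(\epsilon)$.

Along the flow of $p-v_\delta$ we have $\dot q=1-\partial_pv_\delta\ge0$. Equality holds only on a segment $J_\delta=\delta J_1$ of the $p$-axis, which consists of critical points. Thus
$$\text{a trajectory on which $q$ returns to its initial value is a point of }J_\delta. \tag{6.2}$$

Let $\psi_\delta=\phi^1_{p-v_\delta}\circ\sigma^{-1}$. It is the time-one map of the Hamiltonian $-v_\delta\circ\sigma^{t-1}$, so it is supported within $O(\delta)$ of $I$. It increases $q$ by at most $O(\delta)$, because $\dot q=1$ outside the support of $v_\delta$.

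Suppose $\iota$ is a symplectic embedding of a neighbourhood of $I$, and $K$ is a function with $K\circ\iota=p+\text{const}$. The same description of $\psi_\delta$ gives, for small $\delta$,
$$\phi^1_{K-v_\delta\circ\iota^{-1}}=(\iota\psi_\delta\iota^{-1})\circ\phi_K^1. \tag{6.3}$$

*Step III: a family of charts*

We use Gromov's relative h-principle for symplectic immersions ([G, 3.4.2], [EM, Theorem 16.4.3]) in the following form. Let a map of the disc into a symplectic manifold of dimension at least four have positive area, and let it be a positively oriented symplectic immersion near the boundary. Then it is homotopic, relative to a neighbourhood of the boundary, to a symplectic immersion. There is no formal obstruction, since the space of symplectic 2-frames is homotopy equivalent to $S^{2n-1}$.

**Lemma 6.1.** *For every $\tau>0$ there is a smooth family $\iota_s$, $s\in[0,1]$, of symplectic embeddings of a convex neighbourhood of $I$ into $M\setminus(D_0\cup B)$, ending at the above $\iota_1$, with the following properties. Write $u(s,q)=\iota_s(q,0,0)$.*

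1. *$H\circ\iota_0=p+\text{const}$.*
2. *$\phi\circ\iota_s=\iota_s\circ\sigma\circ U_s$ near the origin, where $U_s$ is a unitary map of the variable $\zeta$.*
3. *$\phi(u(s,q))\ne u(s,q')$ for $0\le q\le q'\le1$, unless $(q,q')=(0,1)$.*
4. *The function $\Omega=\omega(\partial_su,\partial_qu)$ satisfies $\int_0^1\!\int_0^1|\Omega|\,ds\,dq<\tau$.*

*Proof.* We first construct $u:[0,1]\times\mathbb R\to M$ with $u(s,q+1)=\phi(u(s,q))$. Its *area* is the integral of $\Omega$ over the unit square.

Let $m_1=j(0,0,0)$. Let $m_0\notin D\cup B$ be a regular point of $H$, and join it to $m_1$ by a path outside $D_0\cup B$. Flowing this path by $\phi_H^q$ gives a strip of area $H(m_0)+(1-\epsilon)r/2$, which ends at the curve $e^{2\pi i(1-\epsilon)q}m_1$. Continue by the linear homotopy to $e^{-2\pi i\epsilon q}m_1=\iota_1(q,0,0)$. This sweeps the disc bounded by the circle through $m_1$ negatively, and adds $-r/2$. Finally, attach the sphere $A$. The total area is
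$$\omega(A)+H(m_0)-\epsilon r/2 .$$
By Step I we can choose $m_0$ so that this number lies in $(0,\tau/2)$.

Since $\dim M\ge4$, the square can be pushed off $D_0\cup B$ relative to its boundary. Choose a disc that fills almost all of the square. Perturb $u$ so that it immerses the boundary of this disc, and then change it in a thin collar so that it is a positively oriented symplectic immersion near that boundary. These changes affect $\iint|\Omega|$ arbitrarily little. The h-principle in $M\setminus(D_0\cup B)$ makes $\Omega$ positive on the disc. This gives (4).

Next perturb $u$ equivariantly and $C^1$-slightly, keeping it fixed for $s=0,1$, so that
$$\partial_qu\ne0,\qquad u(s,q)\ne u(s,q')\quad\text{for }0<|q-q'|\le1. \tag{6.4}$$
These conditions already hold for $s=0,1$. For $|q-q'|=1$, they ask that $u$ avoid the finite set $\operatorname{Fix}\phi$. Each condition fails in codimension $2n\ge4$ and involves at most three parameters, so general position achieves (6.4). Property (3) follows, because $\phi(u(s,q))=u(s,q+1)$.

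Choose a flow box $\iota_0$ for $H$ along $u(0,\cdot)$. The symplectic frames with first vector $\partial_qu$ form a bundle over the square, with fibre homotopy equivalent to $U(n-1)$. Along $q=0$, choose a section joining $d\iota_0$ to $d\iota_1$. Carry it to $q=1$ by $d\phi$ and a based loop $U_s$ in $U(n-1)$, as prescribed by (2). Together with $d\iota_0$ and $d\iota_1$, this defines a section over the boundary of the square. For a suitable class of the loop $U_s$, it extends over the square.

Now choose symplectic germs at $q=0$ with these derivatives, and define the germs at $q=1$ by (2). The isotropic neighbourhood theorem, with parameters and relative to these germs and to $\iota_0,\iota_1$, extends them to the required $\iota_s$. ∎

*Step IV: a path with no new fixed points*

Let $\varphi^t$ be the concatenation of the following four stages, made stationary near the junctions.

**(a)** The flow of $H-v_\delta\circ\iota_0^{-1}$, for time one.

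For small $\delta$, this function has its extrema at $P$ and $Q$. Consider a periodic orbit of period at most one that meets the support of the perturbation. It cannot leave a fixed small flow box, for otherwise, as $\delta\to0$, we would obtain a non-constant periodic orbit of $H$ through $m_0$ of period at most one. By (6.2), the fixed set at every positive time is $\operatorname{Crit}H\cup\iota_0(J_\delta)$.

**(b)** The maps $\Psi_s\circ\phi$ for $s\in[0,1]$, where $\Psi_s=\iota_s\psi_\delta\iota_s^{-1}$.

By (6.3), this stage starts where (a) ends. For small $\delta$, its fixed set is $\operatorname{Crit}H\cup\iota_s(J_\delta)$. To see this, note that a fixed point outside $\operatorname{Crit}H$ has the form $\iota_s(\psi_\delta\xi)$, where $\xi$ is within $O(\delta)$ of $I$ and $\phi(\iota_s(\psi_\delta\xi))=\iota_s(\xi)$. As $\delta\to0$, limits of such points satisfy $\phi(u(s,q))=u(s,q')$ with $q\le q'$. By (3), the fixed point is therefore close to $\iota_s(0)$. There, by (2), the map is conjugate to $\phi^1_{p-v_\delta}\circ U_s$, and (6.2) applies.

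Let $\Lambda_s$ be a Hamiltonian generating the family $\iota_s$ on its image, so that $\partial_q\Lambda_s(u(s,q))=\Omega$. This stage is generated by $\Lambda_s-\Lambda_s\circ\Psi_s^{-1}$, whose absolute value is at most $\int_0^1|\Omega|\,dq+O(\delta)$.

**(c)** The maps that equal $\phi$ outside $D$ and, on $D$, are the time-one maps of $\epsilon\rho-v_{\delta'}\circ\iota_1^{-1}$, as $\delta'$ runs from $\delta$ to $1$.

By (6.3), this stage starts where (b) ends. A trajectory meeting the support of $v_{\delta'}\circ\iota_1^{-1}$ has monotone angular coordinate, and it needs time at least $1/(2\epsilon)$ for a full turn. By (6.2), the fixed set is $\operatorname{Crit}H\cup\iota_1(J_{\delta'})$.

**(d)** The maps that equal $\phi$ outside $D$ and, on $D$, are the time-one maps of $\epsilon(\rho-b_s)$, for $s\in[0,1]$.

For small $\epsilon$, the fixed points in $D$ are critical points [Y]. By Step II, the segment $\iota_1(J_1)$ is replaced by its two ends as soon as $s>0$.

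A family of time-one maps $\phi^1_{g_s}$ is generated by $\int_0^1(\partial_sg_s)\circ\phi_{g_s}^{-t}\,dt$. Hence the Hamiltonians of (c) and (d) are non-positive and of size $O(\epsilon)$. Those of (b), (c) and (d) vanish on $D_0\cup B$.

*Step V: constant orbits and fixed extrema*

Choose a Hamiltonian isotopy $\theta_t$, trivial during (a) and constant during (d), that carries $\iota_0(J_\delta)$ to the moving segment of fixed points.

- In (b), generate it by $\Lambda_s-\Lambda_s(\iota_s(0))$, cut off outside a ball of radius $O(\delta)$.
- In (c), generate it by $-qp/\delta'$ in the chart $\iota_1$, cut off outside a thin neighbourhood of the segment. This function vanishes on the segment.

The resulting Hamiltonian $\Theta_t$ is $O(\delta)$ and is supported away from $D_0\cup B\cup\operatorname{Crit}H$.

The fixed set of $\theta_t^{-1}\varphi^t\theta_t$ is non-increasing for $t>0$. Therefore all periodic orbits of this path are constant. Its Hamiltonian $K_t$ is obtained from that of $\varphi^t$ by adding $\Theta_t\circ(\varphi^t)^{-1}-\Theta_t$ and composing with $\theta_t$. After stage (a), $K_t$ vanishes on $D_0\cup B$. There are smooth functions $k_\pm(t)\ge0$, vanishing during (a), such that afterwards
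$$-k_-\le K_t\le k_+,\qquad\int k_+\le2\tau+O(\delta),\qquad\int k_-\le2\tau+O(\delta)+O(\epsilon).$$

Fix radial, radially non-increasing functions $W_\pm$ with values in $[0,1]$. Let $W_+$ be supported in the interior of $D_0$ with $W_+(P)=1$, and let $W_-$ be supported in the interior of $B$ with $W_-(Q)=1$. Define
$$G_t=K_t+k_+(t)W_+-k_-(t)W_-,$$
with time rescaled to $[0,1]$. Then $G$ is quasi-autonomous with fixed extrema $P$ and $Q$, and
$$\|G\|=\|H\|+\int(k_++k_-)<\omega(A)+\eta. \tag{6.5}$$

The added terms change the flow only on $D_0\cup B$. There each sphere around the centre is rotated in one direction. The total number of turns is at most $1-\epsilon+c\int k_+$ on $D_0$, and at most $\kappa+c\int k_-$ on $B$, where $c$ depends only on $W_\pm$. Both numbers are less than one by our order of choices. So all periodic orbits of $G$ are constant, and $P$ and $Q$ are not over-twisted.

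*Step VI: a shorter path*

The path of $G$ is homotopic to a conjugate of $\varphi^t$ by a fixed diffeomorphism, followed by the flow of $k_+W_+-k_-W_-$. In view of (6.5), it is enough to find a path homotopic to $\varphi^t$ that is shorter than $\|H\|=-H(Q)$.

Let $R_t$ be the flow of $-\rho$ on $D$, so that $R_1=\mathrm{id}$. Choose, independently of $\epsilon$, a compactly supported Hamiltonian isotopy $\beta_s$ of the interior of $D$ with $\beta_0=\mathrm{id}$ and $\beta_1(P)=x$. Consider the paths
$$\beta_sR_t\beta_s^{-1}\circ\phi^t_{\epsilon(\rho-sb_1)}\ \text{ on }D,\qquad\phi_H^t\ \text{ outside }D. \tag{6.6}$$
The two formulas agree near $\partial D$.

In Step IV, multiply $v$ and all the functions $b_\bullet$ by a common factor $s\in[0,1]$. Formula (6.3) remains valid, so we obtain a family of paths with the same end points as (6.6). At $s=0$ both paths are $\phi_H^t$, up to parametrization. Hence $\varphi^t$ is homotopic with fixed ends to the path (6.6) with $s=1$.

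On $D$, the Hamiltonian of the latter path takes at each time the same values as
$$-\rho\circ\beta_1^{-1}+\epsilon(\rho-b_1).$$
The first term vanishes only at $x$, and the second is negative near $x$ by (6.1). So for small $\epsilon$ this function is negative everywhere on $D$. It is also at least $-r-O(\epsilon)>H(Q)$. Outside $D$ the Hamiltonian is $H$, which is negative there. Thus the maximum is strictly negative and the minimum is $H(Q)$. The path is shorter than $\|H\|$, and Theorem III follows. ∎
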